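\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=1.25in, vmargin=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\bone{\mathbf{1}}
\newcommand\tchi{\widetilde{\chi}}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{$q$-chromatic polynomials by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bajo, Beck, and Vindas-Mel\'endez proved that the weighted enumerator
\[
\chi_G^\lambda(q,n) \ := \sum_{\substack{c\,:\,V\to[n]\\ \text{proper}}}
q^{\sum_{v\in V}\lambda_v c(v)}
\]
of the colorings of a graph $G=(V,E)$, with weights $\lambda\in\ZZ_{>0}^V$, is
a polynomial over $\QQ(q)$ in the $q$-integer $[n]_q$. We derive their theorem
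from one double count: remove from an $(n+1)$-coloring either its last or its
first color class. The proof needs no Ehrhart theory, inclusion--exclusion,
edge contraction, or summation formula. The resulting recurrence also gives a
common denominator, the degree, and the leading coefficient of the polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. Its \emph{chromatic polynomial}
$\chi_G(n)$ counts the \emph{proper $n$-colorings} of $G$, that is, the maps
$c:V\to[n]:=\{1,\dots,n\}$ that take different values on adjacent vertices.
Bajo, Beck, and Vindas-Mel\'endez~\cite{BBV} fix vertex weights
$\lambda\in\ZZ_{>0}^V$ and refine this count to
\[
\chi_G^\lambda(q,n) \ := \sum_{\substack{c\,:\,V\to[n]\\ \text{proper}}}
q^{\sum_{v\in V}\lambda_v c(v)} ,
\]
where $q$ is an indeterminate. For $\lambda=\bone:=(1,\dots,1)$ this is, up to
a power of $q$, a function of Loebl~\cite{Loebl}, and it is the principal
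specialization of Stanley's chromatic symmetric function~\cite{Stanley}.
Our purpose is to simplify the proof of the main theorem of~\cite{BBV}.
Write $[n]_q:=\frac{1-q^n}{1-q}$.

\begin{theorem}[{\cite[Theorem~1]{BBV}}]\label{thm:main}
For every graph $G=(V,E)$ and every $\lambda\in\ZZ_{>0}^V$, exactly one
polynomial $\tchi_G^\lambda(q,x)\in\QQ(q)[x]$ satisfies
\[
\tchi_G^\lambda(q,[n]_q) \ = \ \chi_G^\lambda(q,n)
\qquad\text{for all integers } n\ge 0 .
\]
\end{theorem}

The idea is to compute $\chi_G^\lambda(q,n+1)$ from each end of the set of
colors. The term $\chi_G^\lambda(q,n)$ occurs in both answers with different
coefficients, so we can solve for it.

\begin{example}
Let $G$ be a single edge, let $\lambda=\bone$, and put
$f(n):=\chi_G^\bone(q,n)$. Asking whether the color $n+1$ is used, or else
whether the color $1$ is used, we find
\[
f(n)+2q^{n+2}[n]_q \ = \ f(n+1) \ = \ q^2f(n)+2q^3[n]_q \, .
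\]
Hence
$f(n)=\frac{2q^2(q-q^n)}{1-q^2}\,[n]_q=\frac{2q^2}{1+q}\,[n]_q\,([n]_q-1)$.
\end{example}

Several routes to Theorem~\ref{thm:main} are known. The proof
in~\cite[Section~2]{BBV} splits the colorings among the order polytopes of the
acyclic orientations of $G$ and then invokes Chapoton's theory of $q$-Ehrhart
polynomials~\cite{Chapoton}. Beck, Braun, and Cornejo~\cite{BBC} compute
$\sum_n\chi_G^\lambda(q,n)z^n$ from a decomposition into half-open cones, and
the theorem can be read off by partial fractions. The simplest earlier
arguments we know go through inclusion--exclusion over sets of edges
(Loebl~\cite{Loebl} for $\lambda=\bone$; see \cite[Section~3]{BBV} and
\cite[Section~6]{LoeblShapley} for weighted forms) or through its recursive
version, the weighted deletion--contraction relation of Crew and
Spirkl~\cite{CrewSpirkl}. We compare these with our proof in
Remark~\ref{rem:compare}.

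Two classical ideas lie behind the argument. The first is the removal of a
color class, a standard device that appears, for instance, in the work of Loehr
and Warrington~\cite{LW} on chromatic symmetric functions. The second is the
derivation of the product formula for $q$-binomial coefficients by equating the
two $q$-Pascal rules, or equivalently from the functional equation of
$\prod_i(1+q^it)$; see, e.g.,~\cite{PA}. That derivation is the case of our
proof in which $G$ is complete and $\lambda=\bone$. What we add is the
observation that it works for all graphs and all weights; we are not aware of
an earlier appearance of the recurrence~\eqref{eq:rec} below in this
generality. The passage from $q^n$ to $[n]_q$ and the uniqueness argument are
the same as in~\cite{BBV,Chapoton}.

Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:coeff} we read off some further results of~\cite{BBV} from
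the same recurrence, and Section~\ref{sec:open} lists two questions.

\section{First and Last Color Classes}\label{sec:proof}

For $W\subseteq V$, put $\Lambda_W:=\sum_{v\in W}\lambda_v$. The letter $I$
runs over the \emph{independent sets} of $G$, i.e., the subsets of $V$
containing no edge, including $\varnothing$. The graph $G-I$ is obtained by
deleting the vertices in $I$; the other vertices keep their weights.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A proper $(n+1)$-coloring of $G$ consists of an independent set $I$ colored
$n+1$ and an arbitrary proper $n$-coloring of $G-I$. Alternatively, lower all
colors by one, which takes out a factor $q^{\Lambda_V}$. The result consists of
an independent set $I$ colored $0$ and an arbitrary proper $n$-coloring of
$G-I$. Thus, for all $n\ge0$,
\begin{equation}\label{eq:double}
\sum_I q^{(n+1)\Lambda_I}\,\chi_{G-I}^\lambda(q,n)
\ = \ \chi_G^\lambda(q,n+1)
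\ = \ q^{\Lambda_V}\sum_I\chi_{G-I}^\lambda(q,n) \, .
\end{equation}
If $V\ne\varnothing$, then $q^{\Lambda_V}\ne1$, and we can solve for the term
with $I=\varnothing$:
\begin{equation}\label{eq:rec}
\chi_G^\lambda(q,n) \ = \ \sum_{I\ne\varnothing}
\frac{q^{\Lambda_V}-q^{(n+1)\Lambda_I}}{1-q^{\Lambda_V}}\;
\chi_{G-I}^\lambda(q,n) \, .
\end{equation}
Since $q^n=1+(q-1)[n]_q$, each fraction in~\eqref{eq:rec} is a fixed polynomial
over $\QQ(q)$ evaluated at $[n]_q$. Existence follows by induction on $|V|$,
starting from $\chi_G^\lambda(q,n)=1$ for $V=\varnothing$. Uniqueness holds
because the $[n]_q$ are infinitely many distinct elements of the field
$\QQ(q)$.
\end{proof}

\begin{example}
The nonempty independent sets of the complete graph $K_d$ are its $d$
singletons. For $\lambda=\bone$, iterating~\eqref{eq:rec} therefore gives
Loebl's evaluation~\cite{Loebl}
\[
\chi_{K_d}^\bone(q,n) \ = \ d!\,\prod_{j=1}^d\frac{q^j-q^{n+1}}{1-q^j}
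\ = \ d!\,q^{\binom{d+1}{2}}\qbinom{n}{d} ,
\]
and the two equalities in~\eqref{eq:double} become the two $q$-Pascal rules.
\end{example}

\begin{remark}\label{rem:compare}
The proofs by inclusion--exclusion and by deletion--contraction are also
elementary, but each has two stages. One first proves a signed expansion of
$\chi_G^\lambda$ in terms of edgeless graphs, whose vertices and weights arise
by merging those of $G$. One then evaluates the edgeless case, by factoring it
over the vertices and summing a geometric series for each factor. The double
count~\eqref{eq:double} replaces both stages. It involves only induced
subgraphs with their original weights, and it leaves no sum to evaluate: the
base case is the constant~$1$. Even the geometric series is a consequence,
namely the case $|V|=1$ of~\eqref{eq:rec}.

The earlier proofs are $q$-analogues of proofs for $\chi_G(n)$, and the
shortcut is not visible there, because at $q=1$ the two outer expressions
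in~\eqref{eq:double} agree term by term.
\end{remark}

\begin{remark}\label{rem:posets}
The double count also uses less about the problem. Merging vertices relies on
the conditions $c(v)\ne c(w)$ being negated equalities, whereas we only
translate the colors. So let $\Pi$ be a poset on $V$, and let
$\Omega_\Pi^\lambda(q,n)$ be the sum of $q^{\sum_v\lambda_vc(v)}$ over the
strictly order-preserving maps $c:\Pi\to[n]$. The last color class is now any
set $A$ of maximal elements and the first is any set $B$ of minimal elements,
so
\[
\sum_{A\subseteq\max\Pi}q^{(n+1)\Lambda_A}\,\Omega_{\Pi-A}^\lambda(q,n)
\ = \ q^{\Lambda_V}\sum_{B\subseteq\min\Pi}\Omega_{\Pi-B}^\lambda(q,n) \, .
\]
Solving for $\Omega_\Pi^\lambda(q,n)$ and inducting as before shows that it is
a polynomial in $[n]_q$ over $\QQ(q)$. This is Chapoton's polynomiality theorem
for open order polytopes, the result on which the proof
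in~\cite[Section~2]{BBV} rests.
\end{remark}

\section{The Coefficients of a $q$-chromatic Polynomial}\label{sec:coeff}

The proof above constructs the polynomial: $\tchi_G^\lambda(q,x)=1$ if
$V=\varnothing$, and otherwise
\begin{equation}\label{eq:polyrec}
\tchi_G^\lambda(q,x) \ = \ \sum_{I\ne\varnothing}
\frac{q^{\Lambda_V}-\bigl(q+(q^2-q)x\bigr)^{\Lambda_I}}{1-q^{\Lambda_V}}\;
\tchi_{G-I}^\lambda(q,x) \, .
\end{equation}
We first recover the common denominator found in~\cite[Section~2]{BBV}. As
usual, $[m]_q!:=[1]_q[2]_q\cdots[m]_q$.

\begin{corollary}\label{cor:denom}
The polynomial $[\Lambda_V]_q!\;\tchi_G^\lambda(q,x)$ lies in $\ZZ[q,x]$ and
has degree at most $\Lambda_V$ in~$x$.
\end{corollary}

\begin{proof}
We induct on $|V|$, the case $V=\varnothing$ being clear. The numerator indexed
by $I$ in~\eqref{eq:polyrec} vanishes at $q=1$, so it equals $(1-q)R_I$ for
some $R_I\in\ZZ[q,x]$ of degree $\Lambda_I$ in $x$. Hence
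\[
[\Lambda_V]_q!\;\tchi_G^\lambda(q,x) \ = \ \sum_{I\ne\varnothing}
R_I\cdot[\Lambda_V-1]_q!\;\tchi_{G-I}^\lambda(q,x) \, .
\]
Both claims follow, as $[\Lambda_V-\Lambda_I]_q!$ divides $[\Lambda_V-1]_q!$
in $\ZZ[q]$.
\end{proof}

In particular, we may set $q=1$ in $\tchi_G^\lambda(q,x)$, which gives back the
polynomiality of $\chi_G(n)$.

Next we allow infinitely many colors. Because the weights are positive,
\[
P_G^\lambda(q) \ := \sum_{\substack{c\,:\,V\to\ZZ_{>0}\\ \text{proper}}}
q^{\sum_{v\in V}\lambda_vc(v)}
\]
is a formal power series. The first statement below is
in~\cite[Section~2]{BBV}, and the case $\lambda=\bone$ of the second is
in~\cite[Section~5]{BBV}.

\begin{corollary}
The series $P_G^\lambda(q)$ equals the rational function
$\tchi_G^\lambda\bigl(q,\frac1{1-q}\bigr)$. Moreover, $\tchi_G^\lambda(q,x)$
has degree exactly $\Lambda_V$ in $x$, with leading coefficient
$(q^2-q)^{\Lambda_V}P_G^\lambda\bigl(\frac1q\bigr)$.
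\end{corollary}

\begin{proof}
For $V=\varnothing$ we have $P_G^\lambda=\tchi_G^\lambda=1$, and we induct on
$|V|$. Lowering all colors by one and removing the class of color $0$ gives
$P_G^\lambda(q)=q^{\Lambda_V}\sum_IP_{G-I}^\lambda(q)$. For $V\ne\varnothing$
this says
\begin{equation}\label{eq:stable}
P_G^\lambda(q) \ = \ \frac{q^{\Lambda_V}}{1-q^{\Lambda_V}}
\sum_{I\ne\varnothing}P_{G-I}^\lambda(q) \, ,
\end{equation}
which is the recurrence~\eqref{eq:polyrec} at $x=\frac1{1-q}$. This proves the
first statement.

Now write the coefficient of $x^{\Lambda_V}$ in $\tchi_G^\lambda(q,x)$ as
$(q^2-q)^{\Lambda_V}a_G$. By~\eqref{eq:polyrec} and the degree bound in
Corollary~\ref{cor:denom},
\[
a_G \ = \ \frac{1}{q^{\Lambda_V}-1}\sum_{I\ne\varnothing}a_{G-I} \, .
\]
This is the recurrence~\eqref{eq:stable} with $q$ replaced by $\frac1q$, so
$a_G=P_G^\lambda(\frac1q)$. Finally, $a_G\ne0$ because $G$ has a proper
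coloring.
\end{proof}

\section{Open Questions}\label{sec:open}

\begin{enumerate}
\item It is asked in~\cite[Section~6]{BBV} whether the coefficient of $x^j$ in
$[d]_q!\;\tchi_G^\bone(q,x)$, where $d=|V|$, always lies in
$(-1)^{d-j}\,\ZZ_{\ge0}[q]$. Can the terms of~\eqref{eq:polyrec} be grouped so
as to decide this?

\item In geometric terms, Remark~\ref{rem:posets} compares two translates of a
dilated order polytope inside the next dilate. Does a comparison of this kind
give an equally short proof of Chapoton's theorem for other lattice polytopes?
\end{enumerate}

\end{document}
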